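\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\wh}{\widehat}
\nc{\wt}{\widetilde}
\nc{\mc}{\mathcal}
\nc{\C}{\mathbb C}
\nc{\pone}{\mathbb P^1}
\nc{\g}{\mathfrak g}
\nc{\h}{\mathfrak h}
\nc{\n}{\mathfrak n}
\nc{\cc}{\mathfrak c}
\nc{\kk}{\mathfrak k}
\nc{\mm}{\mathfrak m}
\nc{\ghat}{\wh{\g}}
\nc{\OO}{\mc O}
\nc{\D}{\mc D}
\nc{\DD}{\mathfrak D}
\nc{\N}{\mc N}
\nc{\T}{\mc T}
\nc{\J}{\mc J}
\nc{\UU}{\mathbb U}
\nc{\MM}{\mathbb M}
\nc{\Bun}{\on{Bun}}
\nc{\hBun}{\wh{\on{Bun}}}
\nc{\Hit}{\on{Hit}}
\nc{\Op}{\on{Op}}
\nc{\Fun}{\on{Fun}}
\nc{\Res}{\on{Res}}
\nc{\Sym}{\on{Sym}}
\nc{\Jac}{\on{Jac}}
\nc{\Nm}{\on{Nm}}
\nc{\ad}{\on{ad}}
\nc{\gr}{\on{gr}}
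\nc{\al}{\alpha}
\nc{\la}{\lambda}
\nc{\La}{\Lambda}
\nc{\ka}{\kappa}
\nc{\pa}{\partial}

\begin{document}

\title[Differential operators on bundles with level structure]
{Differential operators at the critical level on moduli of bundles
with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the algebra of global critically twisted differential
operators on the moduli stack of $G$-bundles with level structure. The
genus of the curve and the level divisor are arbitrary, apart from a
few divisors of degree at most three. If the punctured curve is
hyperbolic, the algebra is generated by the enveloping algebra of the
level group and by the functions on opers with bounded poles, and the
latter form its center. We also treat full level structure, which
includes the thick affine Grassmannian. There the kernel of the map
from the completed enveloping algebra of the affine Kac--Moody algebra
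is centrally generated, as in the Beilinson--Bernstein theorem, but the
image is not dense. We show that the missing operators are generated by
the derivatives of central elements with respect to the level, and we
prove a Poincar\'e--Birkhoff--Witt theorem for the whole algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a simply-connected simple complex group with Lie algebra
$\g$. Two computations of global differential operators lie at the
origin of much of geometric representation theory. The first is due to
Beilinson and Bernstein \cite{BB}: every twisted differential operator
on the flag variety comes from $U(\g)$, and the only relations come
from the center of $U(\g)$. The second is due to Beilinson and Drinfeld
\cite{BD}. It concerns the stack $\Bun_G$ of $G$-bundles on a smooth
projective curve $X$ of genus $g>1$. The differential operators on the
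square root of its canonical bundle, called {\em critically twisted},
form the algebra of functions on the space of $^LG$-opers on $X$.

The moduli of bundles with level structure have features of both
situations. They carry quantum Hitchin Hamiltonians, as $\Bun_G$ does,
and they carry a group action, as the flag variety does. When the level
structure is full, the affine Kac--Moody algebra $\ghat$ acts
infinitesimally transitively. This leads to the following question:

\medskip

\noindent{\em What are all the critically twisted differential
operators on the moduli of bundles with level structure?}

\medskip

The Hamiltonians have been constructed in this generality, see
\cite{FFT} for $X=\pone$ and \cite{Zhu} for any $X$. It is also remarked
in \cite{Zhu} that the argument of \cite{BD} extends to level
structures of Iwahori type, for which the Hitchin map is still a
completely integrable system. For principal level structures it is not,
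and as far as we know the algebra of all operators has not been
determined. We determine it here.

\subsection{Level structures of finite depth}

Fix a smooth connected projective curve $X$ of any genus $g$, with
canonical bundle $\Omega$, and distinct points $x_1,\ldots,x_n$,
$n\geq 1$. Put
$$
D_0=\sum_i x_i,\qquad X^\circ=X\setminus D_0,\qquad
D=\sum_i m_ix_i\quad (m_i\geq 1).
$$
Let $h$ be the Coxeter number of $\g$. We call $D$ {\em admissible} if
\begin{equation}\label{adm}
(h-1)(2g-2+\deg D)\geq 2 .
\end{equation}
This excludes only $g=0$, $\deg D\leq 2$ and, when $G=SL_2$, the cases
$(g,\deg D)=(0,3),(1,1)$. We make no claim about these cases.

Let $\Bun_D$ be the stack of $G$-bundles trivialized along $D$, and let
$\DD_D$ be its algebra of global critically twisted differential
operators. It receives homomorphisms from two algebras. One is
$U(\g_D)$, where $\g_D=\g\otimes H^0(\OO_D)$; we denote its center by
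$Z(\g_D)$. The other is the algebra $\Fun\Op_D$ of regular functions on
the space of $^LG$-opers on $X^\circ$ with singularities of order at
most $m_i$ at $x_i$. Let $\n$ be a maximal nilpotent subalgebra of
$\g$.

\begin{thm}\label{finite}
Let $D$ be admissible and let $2g-2+n>0$. Then $\Fun\Op_D$ maps
isomorphically onto the center of $\DD_D$, and
$$
\DD_D\simeq U(\g_D)\underset{Z(\g_D)}\otimes\Fun\Op_D
\simeq U(\g_D)\otimes\C[H_1,\ldots,H_b],
$$
where $b=(g-1)\dim\g+\deg D\cdot\dim\n$.
\end{thm}

The hypothesis $2g-2+n>0$ cannot be dropped. When it fails there are
one, two or three further generators, and Theorem \ref{finite1}
describes $\DD_D$ in that case as well.

\subsection{Full level structure and renormalized operators}

Let $\hBun=\varprojlim\Bun_D$ be the scheme of bundles trivialized on
the formal discs at $x_1,\ldots,x_n$. For $X=\pone$ and $n=1$ this is
the thick affine Grassmannian. Denote by $\MM_D$ the space of global
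critically twisted differential operators which take sections on
$\Bun_D$ to sections on $\hBun$. The algebra of all operators on
$\hBun$ is $\wh\DD=\varprojlim\MM_D$. Let $\wt U$ be the completed
enveloping algebra of $\ghat$ at the critical level $k=-h^\vee$, and
$Z$ its center. We have a homomorphism $\wt U\to\wh\DD$. It is the
limit of maps $\UU_D\to\MM_D$, where $\UU_D$ is the module induced from
the trivial character of the congruence subalgebra of level $D$.

Let $d_1\leq\ldots\leq d_r=h-1$ be the exponents of $\g$, and put
$$
\N=\bigoplus_{j=1}^r\N_j,\qquad \N_j=H^0(X^\circ,\Omega^{-d_j}).
$$
To each $\xi\in\N$ corresponds an element $z_\xi\in Z$ which acts on
$\hBun$ by zero. The formula for $z_\xi$ makes sense at every level
$k$, so we may form the {\em renormalized operator}
$$
R_\xi=\left.\frac{z_\xi}{k+h^\vee}\right|_{k=-h^\vee}\in\wh\DD .
$$
This is the device by which the renormalized enveloping algebra is
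defined in \cite{BD}, Sect. 5.6, with opers on the disc replaced by
opers on $X^\circ$. That algebra acts on sections of $\D$-modules on
the ordinary affine Grassmannian, and Frenkel and Gaitsgory \cite{FG}
proved that the resulting functor is fully faithful. We show that on
$\hBun$ renormalization produces every differential operator, and we
find the size of the resulting algebra.

Choose bases of the $\N_j$ and order their union. Let $R^I$ run through
the ordered monomials in the corresponding operators $R_\xi$.

\begin{thm}\label{full}
For every admissible $D$ the map
$$
\bigoplus_I\ \UU_D\underset{Z}\otimes\Fun\Op_D\longrightarrow\MM_D,
\qquad (u_I)\mapsto\sum_I R^Iu_I,
$$
is bijective. Consequently, for any curve and any $n\geq1$:

{\em (1)} the kernel of $\wt U\to\wh\DD$ is the closed ideal generated
by the central elements $z_\xi$;

{\em (2)} the image of $\wt U$ is not dense in $\wh\DD$;

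{\em (3)} the algebra $\wh\DD$ is topologically generated by $\ghat$
and the operators $R_\xi$.
\end{thm}

\subsection{Functions on the cotangent bundle}

As in \cite{BD}, we bound the algebra from above by computing the
functions on the cotangent bundle, and from below by quantizing them
with the help of the Feigin--Frenkel center \cite{FF}. In the
unramified case the upper bound comes from the properness of the
general Hitchin fiber. With level structure the fibers are not proper,
even after the polar part of the Higgs field has been fixed. They are
generalized Prym varieties, see \cite{Mar,Bot,BLP}. For $GL_r$,
functions on the moduli of framed Higgs bundles are studied by
restriction to very general fibers in \cite{Tor}.

The functions on a generalized Prym variety are generated by its
multiplicative and additive characters. We prove that a very general
fiber has no non-trivial multiplicative characters. Additive characters
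do occur, and the main point of the paper is that {\em they are exactly
the symbols of the renormalized operators}.

\subsection{Plan of the paper}

In Section \ref{construction} we define the sheaves of differential
operators, construct the $R_\xi$ and compute their symbols. In Section
\ref{graded} we state the description of the functions on the cotangent
bundle and study the image of the map given by the known functions. In
Section \ref{fibers} we study its fibers and finish the classical
computation. Theorems \ref{finite} and \ref{full} are derived in
Section \ref{description}.

\section{Construction of differential operators}\label{construction}

In this section we set up the calculus of symbols, treating the level
as a variable of order one, and we use it to construct the renormalized
operators. All divisors $D,D'$ have support $D_0$, and $D$ is always
admissible.

\subsection{Notation}

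We work over $\C$. Choose a formal coordinate $t_i$ at each $x_i$. The
symbol $\Res$ means the sum of the residues at $x_1,\ldots,x_n$. We
identify $\g$ with $\g^*$ by the normalized invariant form
$(\cdot,\cdot)$. Let $\ghat$ be the extension of
$\bigoplus_i\g(\!(t_i)\!)$ by a central element $k$, with cocycle
$\Res(du,v)$, and let $\kk_D=\bigoplus_it_i^{m_i}\g[[t_i]]$. Put
$$
L=\Omega(D),\qquad\ell=\deg L,\qquad
\Hit_D=\bigoplus_jH^0(X,L^{d_j+1}).
$$

\begin{lem}\label{positivity}
{\em (1)} Each $L^{d_j+1}$ is globally generated, and its sections take
arbitrary values at any pair of distinct points $x_i,x$.

{\em (2)} The map $H^0(L^{d_j+1})\to H^0(L^{d_j+1}|_D)$ is surjective,
and its kernel has dimension $g-1+d_j\ell$.

{\em (3)} Sections of $L^h$ have arbitrary $1$-jets at $x_i$, and
$\Omega\otimes L^{h-1}$ is globally generated.
\end{lem}

\begin{proof}
By \eqref{adm}, either $\ell\geq g+1$, or else $g=\ell=1$ and $h\geq3$.
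So every $L^{d_j+1}$ has degree at least $2g+1$, except for
$L^2=\OO(2x_1)$ in the second case. That bundle has degree $2g$, and
$H^1(L^2(-x_1-x))=0$ for $x\neq x_1$. This gives (1) and the first half
of (3). The rest follows from $L^{d_j+1}(-D)=\Omega\otimes L^{d_j}$,
$\ell>0$, and $\deg(\Omega\otimes L^{h-1})\geq2g$.
\end{proof}

\subsection{The cotangent stack}

The stack $\Bun_D$ is smooth and irreducible. A point of $T^*\Bun_D$ is
a bundle $E$ with level structure, together with a Higgs field
$\phi\in H^0(\ad E\otimes L)$. The next proof adapts the dimension
estimate of \cite{BD}, Sect. 2.10.

\begin{prop}\label{good}
The stack $T^*\Bun_D$ is reduced and irreducible, and it is a local
complete intersection of dimension $2\dim\Bun_D$.
\end{prop}

\begin{proof}
Consider pairs $(E,s)$ with $E\in\Bun_G$ and
$0\neq s\in H^0(\ad E(-D))$. Invariant polynomials of positive degree
vanish on $s$, since $\deg D>0$. So $s$ lies generically in a non-zero
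nilpotent orbit $\mathbb O$. Let $\g=\bigoplus\g_i$ be the
Jacobson--Morozov grading of $\mathbb O$, and $P$ the parabolic
subgroup with Lie algebra $\g_{\geq0}$. Then $s$ determines a reduction
of $E$ to $P$ at the generic point, and hence on $X$. With respect to
it, $s$ is a section of $\g_{\geq2}(-D)$ which lies generically in the
open $P$-orbit. Here we use the same letter for a $P$-module and for
the associated bundle.

The deformations of the $P$-bundle with its section are governed by the
complex $\g_{\geq0}\to\g_{\geq2}(-D)$. The differential $\ad s$ is
generically surjective, so $H^2$ vanishes. The bundle $\g_0$ has degree
zero. Hence these data form a smooth stack of dimension
$$
\chi(\g_{\geq2}(-D))-\chi(\g_{\geq0})=
(g-1)\dim(\g_0\oplus\g_1)-\deg\g_1-\deg D\cdot\dim\g_{\geq2}.
$$
The map $\ad s:\g_1^*=\g_{-1}\to\g_1(-D)$ is generically bijective, so
$2\deg\g_1\geq\deg D\cdot\dim\g_1$. We also have
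$$
\dim\mathbb O=\dim\g-\dim(\g_0\oplus\g_1)=\dim\g_1+2\dim\g_{\geq2}.
$$
Thus the above dimension is at most
$\dim\Bun_G-\frac12\ell\dim\mathbb O\leq\dim\Bun_G-1$.

It follows that for $e\geq1$ the locus where $h^0(\ad E(-D))=e$ has
codimension at least $e+1$. Over this locus the fibers of $T^*\Bun_D$
have dimension $\dim\Bun_D+e$. So the part of $T^*\Bun_D$ where
$e\geq1$ has dimension less than $2\dim\Bun_D$. The part where $e=0$ is
a vector bundle over a smooth irreducible stack. Finally, $T^*\Bun_D$
is locally the zero fiber of a moment map, of expected dimension
$2\dim\Bun_D$. It is therefore an irreducible and generically smooth
local complete intersection, and so it is reduced.
\end{proof}

For $D'\geq D$ put
$$
\T_{D,D'}=T^*\Bun_D\underset{\Bun_D}\times\Bun_{D'},\qquad
\wh\T_D=\varprojlim_{D'}\T_{D,D'}.
$$
These are torsors over $T^*\Bun_D$ under (pro)unipotent groups, so they
are reduced and irreducible. A function on $\wh\T_D$ is killed by some
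$\kk_{D'}$ on an affine open subset, and hence everywhere. Therefore
\begin{equation}\label{union}
\Fun\wh\T_D=\bigcup_{D'}\Fun\T_{D,D'}.
\end{equation}

\subsection{Differential operators and their symbols}\label{symbols}

We use the localization formalism of \cite{BD}, Sect. 1, and \cite{BF}.
The algebra $\ghat$ acts on $\hBun$ infinitesimally transitively, and
on the line bundle $\mc L$ of level one. The critically twisted
operators are those on $\mc L^{-h^\vee}$.

Every point of $\hBun$ has a neighborhood which is the preimage of a
smooth affine open subvariety $U\subset\Bun_{D'}$, with $D'\geq D$
large. Let $\D_U$ be the sheaf of $\C^\times$-invariant differential
operators on the $\C^\times$-torsor $\mc L^\times|_U$. It is an algebra
over $\C[k]$, where $k$ is the Euler vector field and has order one.
The formulas
$$
\D_D=\OO_{\hBun}\underset{\OO_U}\otimes(\D_U/\D_U\kk_D),\qquad
\D'_D=\D_D/(k+h^\vee)\D_D
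$$
define filtered sheaves on $\hBun$, independent of the choices. Denote
their unit sections by $1_D$. The limits $\varprojlim\D_D$ and
$\varprojlim\D'_D$ are sheaves of algebras under composition. They
receive $\ghat$, and they act on the left on $\D_D$ and $\D'_D$,
respectively. We say that an element of the limit has order $\leq d$ if
all its components do. Symbols are multiplicative under these actions.
By definition,
$$
\MM_D=\Gamma(\hBun,\D'_D),\qquad\DD_D=\MM_D^{\kk_D},\qquad
\wh\DD=\varprojlim\MM_D .
$$

Let us describe the symbols. A continuous functional on $\ghat$ is a
pair $(\ka,A)$, with $\ka\in\C$ and
$A\in\bigoplus_i\g(\!(t_i)\!)dt_i$. It sends $k$ to $\ka$ and $u$ to
$\Res(u,A)$. The stabilizer of a point of $\mc L^\times$ over $E$ is a
lift to $\ghat$ of the perfect Lie algebra $H^0(X^\circ,\ad E)$. So it
is spanned by the elements $[u,v]+k\Res(du,v)$, with $u,v$ in this Lie
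algebra.

Choose a connection on $E|_{X^\circ}$ and write it as $d+A_0$ in the
formal trivializations. This can also be done in families over an
affine base, because $X^\circ$ is affine. The residue theorem gives
$\Res(du+[A_0,u],v)=0$, which says that $(1,A_0)$ kills the stabilizer.
Thus the covectors on $\mc L^\times$ are the pairs
\begin{equation}\label{covector}
(\ka,A),\qquad A=\ka A_0+\phi,\quad
\phi\in H^0(X^\circ,\ad E\otimes\Omega).
\end{equation}
Let $\mc C_D$ be the scheme over $\hBun$ of those covectors for which
$A$ has poles bounded by $D$. Its subscheme $\ka=0$ is $\wh\T_D$.

\begin{lem}\label{gr}
We have $\gr\D_D=\OO_{\mc C_D}$ and $\gr\D'_D=\OO_{\wh\T_D}$, and $\ka$
is not a zero divisor on $\mc C_D$. Every element of $\MM_D$ has finite
order, and
$$
\gr\MM_D\subset\Fun\wh\T_D,\qquad\gr\DD_D\subset\Fun\T_{D,D}.
$$
\end{lem}

\begin{proof}
By Proposition \ref{good}, $\ka$ and the symbols of a basis of
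$\kk_D/\kk_{D'}$ form a regular sequence in $\gr\D_U$. They are
homogeneous of degree one, so this holds in any order. Comparing the
Chevalley complex with the Koszul complex, we see that these symbols
generate the associated graded of the corresponding left ideals. This
proves the first sentence. Since $\wh\T_D$ is reduced and irreducible,
the order of a section of $\D'_D$ may be read off on any non-empty open
subset. The second sentence follows.
\end{proof}

\subsection{Recollections on the center}\label{center}

We use the following results of Feigin and Frenkel \cite{FF}; see
\cite{F}, Ch. 4, or \cite{FFT}, Sects. 5.1--5.2. There are
$\g$-invariant elements $S_j\in U(t^{-1}\g[t^{-1}])$ of degree $d_j+1$,
where $u_p=u\otimes t^p$ has degree $-p$. Their symbols are free
generators $P_j$ of the invariant polynomials, written in the variables
$u_{-1}$. At the critical level, the coefficients of the fields
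$$
S_j(t_i)=\sum_qS_{j,[q]}\,t_i^{-q-1}
$$
topologically generate $Z$. The algebra $Z$ is identified with the
algebra of functions on $^LG$-opers on the $n$ punctured discs, in such
a way that $S_j(t_i)$ becomes the $j$th canonical coordinate $v_j(t_i)$
of an oper. The difference of the $v_j$ for two opers transforms as a
section of $\Omega^{d_j+1}$. In particular, $\Op_D$ is an affine space
over $\Hit_D$.

\begin{thm}[\cite{BD,Zhu,FFT}]\label{factor}
The homomorphism $Z\to\DD_D$, $z\mapsto z\cdot1_D$, factors through the
restriction map $Z\to\Fun\Op_D$.
\end{thm}

This is the construction of \cite{BD}, extended to level structures in
\cite{Zhu}, Sect. 1. There the homomorphism is shown to factor through
the functions on those opers on $X^\circ$ whose restrictions to the
punctured discs lie in the support of $\UU_D$. The hypothesis
$\dim T^*\Bun_D=2\dim\Bun_D$ made there holds by Proposition
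\ref{good}. By \cite{FFT}, Theorem 5.6(1), the support of $\UU_D$
consists of the opers with singularities of orders at most $m_i$.

The symbol of $S_{j,[q]}$ is the corresponding Laurent coefficient of
$P_j(\phi)$. So every homogeneous linear coordinate on $\Hit_D$, pulled
back by the Hitchin map $\phi\mapsto(P_j(\phi))$, is the symbol of an
affine linear function on $\Op_D$.

\subsection{Renormalized operators}

Let $\xi=(\xi_j)\in\N$. By the residue theorem, $\sum_j\Res\xi_jv_j$
takes the same value $c(\xi)$ on all opers on $X^\circ$. Put
$$
z_\xi=\sum_j\Res\xi_jS_j-c(\xi).
$$
We regard the $S_j$ as fixed elements of $U(t^{-1}\g[t^{-1}])$. Then
$z_\xi$ is defined over $\C[k]$, and it gives a section of
$\varprojlim\D_D$. By Theorem \ref{factor}, its image in every $\D'_D$
is zero. By Lemma \ref{gr}, multiplication by $k+h^\vee$ is injective
on $\D_D$. Hence there is a unique section $\wt R_\xi$ of
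$\varprojlim\D_D$ with
$$
z_\xi=(k+h^\vee)\wt R_\xi .
$$
We define $R_\xi\in\wh\DD$ to be its image at the critical level.

Let $\nabla P_j:\g\to\g$ be the gradient of $P_j$. With $A_0$ as in
\eqref{covector}, put
\begin{equation}\label{F}
f_\xi(\phi)=\sum_j\xi_j\nabla P_j(\phi)\in H^0(X^\circ,\ad E),\qquad
F_\xi=\Res(f_\xi(\phi),A_0).
\end{equation}
By the residue theorem, $F_\xi$ does not depend on the connection
$A_0$. So it is a regular function on $\wh\T_D$.

\begin{prop}\label{symbol R}
For $\xi\in\N_j$ the operator $R_\xi$ has order at most $d_j$, and its
symbol in degree $d_j$ is $F_\xi$.
\end{prop}

\begin{proof}
The element $z_\xi$ has order at most $d_j+1$. Its symbol at the
covector \eqref{covector} is
$$
\Res\xi P_j(\phi+\ka A_0)=\Res\xi P_j(\phi)+\ka\Res(f_\xi(\phi),A_0)
+\ka^2(\ldots).
$$
The first term vanishes by the residue theorem. The symbol of
$k+h^\vee$ is $\ka$, which is not a zero divisor. So $\wt R_\xi$ has
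order at most $d_j$, and its symbol is the above expression divided by
$\ka$. Now set $\ka=0$.
\end{proof}

Next we find out at which finite level these objects are defined. Put
$$
\N_{D,D'}=\bigoplus_jH^0(X,L^{-d_j}(D'-D_0))\subset\N .
$$
These spaces are finite-dimensional, and they exhaust $\N$ as $D'$
grows. If the formal trivializations are changed by
$\gamma\in\prod_iG[[t_i]]$, then $A_0$ undergoes a gauge
transformation, and
\begin{equation}\label{gauge}
F_\xi\mapsto F_\xi-\Res(f_\xi(\phi),\gamma^{-1}d\gamma).
\end{equation}
For $\xi\in\N_{D,D'}$ the poles of $f_\xi(\phi)$ are bounded by
$D'-D_0$. The last term then vanishes if $\gamma$ is trivial along
$D'$. Thus $F_\xi\in\Fun\T_{D,D'}$. For $D'=D$ the same holds for the
operators.

\begin{lem}\label{invariance}
If $\xi\in\N_{D,D}$, then $R_\xi\cdot1_D\in\DD_D$.
\end{lem}

\begin{proof}
Multiplication by $k+h^\vee$ is injective on $\D_D$. So it suffices to
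show that $\kk_D$ kills $z_\xi v$, where $v$ is the generator of
$U(\ghat)/U(\ghat)\kk_D$. We may work at one point $x_i$ and with one
component of $\xi$. Write $m=m_i$, $d=d_j$, $S=S_j$. The section $\xi$
of $\Omega^{-d}$ vanishes at $x_i$ to order at least $md-m+1$. So we
must show that $u_pS_{[q]}v=0$ for $u\in\g$, $p\geq m$ and
$q\geq md-m+1$.

Since $u_0S=0$, the commutator formula gives
$$
u_pS_{[q]}v=\sum_{e\geq1}\binom pe(u_eS)_{[p+q-e]}v .
$$
Each $u_eS$ has degree at most $d$. So this vector is a
$\C[k]$-combination of PBW monomials with at most $d$ factors, each
factor having degree at least $1-m$. Such monomials have degree at
least $d(1-m)$. But the degree of our vector is
$d-q-p\leq d(1-m)-1$. Hence it is zero.
\end{proof}

\section{Associated graded algebras and the Hitchin map}\label{graded}

In this section we state the classical form of our results. It says
that the functions constructed so far generate all functions on
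$\T_{D,D'}$. We then prove that the map which they define is surjective
in codimension one.

\subsection{Functions on the cotangent stack}

Fix $D'\geq D$. The polynomials $P_j$ define a map
\begin{equation}\label{jets}
\g\otimes H^0(L|_{D'})\longrightarrow\bigoplus_jH^0(L^{d_j+1}|_{D'}).
\end{equation}
Let $Y=Y_{D,D'}$ be the fiber product of this map with the restriction
map from $\Hit_D$. We write its points as $y=(a,\psi)$, with
$a\in\Hit_D$. The Hitchin map, the jet $\psi=\phi|_{D'}$ and the
functions $F_\xi$ define a morphism
$$
\Phi:\T_{D,D'}\longrightarrow Y_{D,D'}\times\N_{D,D'}^* .
$$

\begin{thm}\label{classical}
Pull-back under $\Phi$ is an isomorphism
$$
\Fun Y_{D,D'}\otimes\Sym\N_{D,D'}\overset\sim\longrightarrow
\Fun\T_{D,D'}.
$$
\end{thm}

The proof is completed in Section \ref{end}.

\subsection{The base}

Let $\h$ be a Cartan subalgebra, $W$ the Weyl group, and
$\cc=\h/W=\on{Spec}\C[P_1,\ldots,P_r]$. The product $\delta$ of all
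roots is a reduced polynomial on $\cc$, of degree $rh$ on $\h$. It does
not vanish on the line $P_1=\ldots=P_{r-1}=0$, see \cite{Ko1}. So it is
monic in $P_r$, up to a scalar. Writing $\pa_r=\pa/\pa P_r$, we
conclude that
\begin{equation}\label{dr}
\text{the locus }\delta=\pa_r\delta=0\text{ has codimension at least }2
\text{ in }\cc .
\end{equation}

Let $Y^\flat\subset Y$ be the open subset where, at every $x_i$, the
value of $\psi$ is a regular element and $\delta(a)$ vanishes to order
at most one.

\begin{lem}\label{base}
The scheme $Y$ is a normal irreducible variety, and the complement of
$Y^\flat$ has codimension at least $2$.
\end{lem}

\begin{proof}
After trivializing $L|_{D'}$, the map \eqref{jets} is a product of jet
maps of $\g\to\cc$. By \cite{EF}, its zero fiber is an irreducible
complete intersection. By homogeneity the map is flat, and the jets
with a non-regular value have positive codimension in every fiber. Such
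jets do not occur at all over points where $\delta\neq0$ at all $x_i$.
On the jets with regular values the map is smooth and surjective, and
its fibers are single $G(\OO_{D'})$-orbits; this follows from
\cite{Ko2}.

Thus $Y$ is a complete intersection, flat over $\Hit_D$. Its open
subset $Y^{\on{reg}}$, where $\psi$ has regular values, is smooth and
irreducible. A general $a$ has $\delta(a)(x_i)\neq0$, so the complement
of $Y^{\on{reg}}$ has codimension at least $2$. Hence $Y$ is normal and
irreducible.

It remains to see that $\delta(a)$ has a multiple zero at $x_i$ only in
codimension at least $2$. The value $a(x_i)$ is arbitrary, so by
\eqref{dr} we may assume that $\pa_r\delta\neq0$ there. Then the
vanishing of the derivative of $\delta(a)$ is a non-trivial condition
on the derivative of the last component of $a$. That derivative is
arbitrary by Lemma \ref{positivity}(3).
\end{proof}

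\subsection{Recollections on cameral curves}\label{cameral}

For $a\in\Hit_D$, the cameral curve $\pi:C_a\to X$ is given by the
equations $P_j(\theta)=a_j$ in the total space of $\h\otimes L$. Here
$\theta$ is the tautological section. By Solomon's theorem \cite{Sol},
the $\nabla P_j$ form a basis of the module of equivariant polynomial
maps $\h\to\h$. Therefore $\xi\mapsto f_\xi(\theta)$ gives an
isomorphism
\begin{equation}\label{solomon}
\bigoplus_jL^{-d_j}\simeq(\h\otimes\pi_*\OO_{C_a})^W .
\end{equation}

Over a simple zero of $\delta(a)$ the curve $C_a$ is smooth. A point
above it has stabilizer $\{1,s_\al\}$ for some root $\al$, and
$z=\al(\theta)$ is a local coordinate there.

Let $\Hit_D^\diamond$ be the open set of those $a$ for which all zeros
of $\delta(a)$ are simple. It is non-empty by Lemma \ref{positivity}(1)
and Bertini's theorem. For such $a$ the curve $C_a$ is smooth. Each
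$\al(\theta)$ has a zero on each of its components, because $\ell>0$.
Hence each component is stable under all reflections, and $C_a$ is
connected.

The differential of $\delta$, viewed as a function on $\g$, vanishes at
non-regular elements. So every Higgs field over $a\in\Hit_D^\diamond$
is everywhere regular. We use the following description of such Higgs
bundles, see \cite{DG} and \cite{Ngo}, Sects. 2.2 and 2.4. Let $T$ be
the maximal torus. Let $\J$ be the sheaf on $X$ of $W$-equivariant maps
$f:C_a\to T$ such that $\al(f)=1$ at the fixed points of $s_\al$, for
all $\al$. Then $\J$ is a smooth group scheme, it is the sheaf of
automorphisms of every Higgs bundle over $a$, and any two Higgs bundles
over $a$ are \'etale locally isomorphic.

\subsection{The image}

\begin{prop}\label{image}
The image of $\Phi$ contains $Y^\flat\times\N_{D,D'}^*$.
\end{prop}

\begin{proof}
Let $y=(a,\psi)\in Y^\flat$. We first find a point over $y$. Choose a
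rational section $\tau$ of $L$ which generates $L$ near $D_0$. Let
$\epsilon:\cc\to\g$ be the Kostant section, and put
$\phi=\epsilon((a_j\tau^{-d_j-1})_j)\,\tau$. This is a regular Higgs
field on the trivial bundle over the open set where $\tau$ generates
$L$.

At each remaining point, trivialize $L$. By the homogeneity of
$\epsilon$, the field $\phi$ is conjugate under the adjoint loop group
to an element of $\g[[t]]$. So it lies in an Iwahori subalgebra. All
Iwahori subalgebras are conjugate under $G(\!(t)\!)$, so the bundle
extends over this point in such a way that $\phi$ has no pole. Finally,
$\phi|_{D'}$ and $\psi$ have regular values and the same invariants.
They are thus conjugate, and a suitable level structure gives a point
over $y$.

Extend this level structure to formal trivializations. Let
$\eta\in\g[[t_i]]$ commute with $\phi$, and change the trivialization
at $x_i$ by $\exp\eta$. The point $y$ does not change. Since
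$f_\xi(\phi)$ commutes with $\eta$, formula \eqref{gauge} shows that
$F_\xi$ changes by $-\Res_{x_i}(f_\xi(\phi),d\eta)$. So it remains to
prove that if these residues vanish for all $i$ and $\eta$, then
$\xi=0$.

Take a point of $C_a$ over $x_i$, with stabilizer $W'$. It is a smooth
point, since $y\in Y^\flat$. Let $z$ be a coordinate at it. Over
$\C(\!(z)\!)$ we may conjugate $\phi$ to $\theta$. This does not affect
$(f_\xi,d\eta)$, because $[f_\xi,\eta]=0$. Taking for $\eta$ the
combinations of the $\nabla P_j(\phi)$ with coefficients in $L^{-d_j}$,
we obtain all of $\h[[z]]^{W'}$, by \eqref{solomon}. Averaging over
$W'$, we find that $\Res_{z=0}(f_\xi(\theta),d\eta)=0$ for all
$\eta\in\h[[z]]$. Hence $f_\xi(\theta)$ has no pole. By \eqref{solomon}
again, $\xi\in\bigoplus_jH^0(X,L^{-d_j})=0$.
\end{proof}

\section{Functions on generalized Prym varieties}\label{fibers}

In this section we show that on a very general fiber of
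$\T_{D,D'}\to Y$ every function is a polynomial in the $F_\xi$. Here
``very general'' means that $a$ lies outside a countable union of
proper closed subsets of $\Hit_D$. In particular, we assume that
$a\in\Hit_D^\diamond$ and that $C=C_a$ is unramified over $D_0$. We put
$\Sigma=\pi^{-1}(D_0)$. Let $\La$ be the weight lattice. Its dual
$\La^\vee$ is spanned by the coroots.

\subsection{Divisors supported over the marked points}

The following statement will rule out multiplicative characters.

\begin{prop}\label{no relation}
Let $a$ be very general. If $(\la_p)_{p\in\Sigma}$ is a non-zero family
of weights with $\la_{wp}=w\la_p$, then $\sum_p\la_p\otimes[p]$ is
non-zero in $\La\otimes\on{Pic}C$.
\end{prop}

\begin{proof}
Consider the variety of tuples $(a,p_1,\ldots,p_n)$, with
$a\in\Hit_D$ and $p_i\in C_a$ lying over $x_i$. By Lemma
\ref{positivity}(2) it is a bundle of affine spaces over $\h^n$. Let
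$V$ be its open subset where $a\in\Hit_D^\diamond$; note that
ramification over $D_0$ is allowed. Then $V$ is smooth and irreducible.
For $\la\in\La^n$, the formula
$$
Z_\la=\sum_i\sum_{w\in W}w\la_i\otimes[wp_i]
$$
defines a section of the abelian scheme $\La\otimes\Jac(C_a)$ over $V$.
It suffices to show that $Z_\la$ is not identically zero for
$\la\neq0$.

Suppose the contrary. The $\la$ for which $Z_\la\equiv0$ form a
$W^n$-stable subgroup of $\La^n$. Subtracting from such a $\la$ its
reflection in one coordinate, we find an index $i$ and a root $\al$ for
which
$$
Z_\al=\sum_{w\in W}w\al\otimes[wp_i]
$$
is a torsion section on all of $V$.

There is a point $v_0\in V$ at which $p_i$ is a general point of the
hyperplane $\al=0$. Indeed, prescribe the corresponding value $a(x_i)$;
by \eqref{dr} we have $\pa_r\delta\neq0$ there. For a general $a$ with
this value, the zero of $\delta(a)$ at $x_i$ is simple by Lemma
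\ref{positivity}(3). The other zeros are simple by Lemma
\ref{positivity}(1) and Bertini's theorem.

At $v_0$ the terms of $Z_\al$ indexed by $w$ and $ws_\al$ cancel. A
torsion section which vanishes at one point vanishes identically, so
$Z_\al\equiv0$. Near $v_0$, let $\sigma$ be the short segment from
$s_\al p_i$ to $p_i$ in the coordinate $z=\al(\theta)$. Then $Z_\al$ is
the boundary of the chain
$$
\sum_{w\in W/\{1,s_\al\}}w\al\otimes w\sigma .
$$
By Abel's theorem, integration over this chain is given by a point of
the period lattice. Close to $v_0$ this point is small, so it is zero.
Therefore
\begin{equation}\label{abel}
\int_\sigma\al(\omega)=0
\end{equation}
for every holomorphic $W$-equivariant $\h$-valued one-form $\omega$ on
$C_a$.

We now construct a form which violates \eqref{abel}. Regard $\pa_r$ as
a rational map $\h\to\h$. It is equivariant and homogeneous of degree
$1-h$, and it has at most simple poles along the root hyperplanes. By
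Lemma \ref{positivity}(3) there is $s\in H^0(\Omega\otimes L^{h-1})$
with $s(x_i)\neq0$. Then $\omega=\pi^*s\cdot\pa_r(\theta)$ is an
equivariant one-form. It is holomorphic, because one-forms pulled back
from $X$ vanish at the ramification points.

We have $\al(\pa_r)=\pa_r(\al^2)/2\al$. The numerator is non-zero at
the chosen point of the hyperplane, since $\pa_r\delta$ is. Hence near
$v_0$ and $p_i$ we have $\al(\omega)=e(z,a)\,dz$, with $e$ holomorphic
and nowhere zero. Its integral from $-\al(p_i)$ to $\al(p_i)$ is
non-zero when $\al(p_i)$ is small and non-zero. This contradicts
\eqref{abel}.
\end{proof}

\subsection{Parametrization of a fiber}

Let $y=(a,\psi)\in Y$ with $a$ very general, and let $\T_y$ be the
fiber of $\T_{D,D'}$ over $y$. It is non-empty by Proposition
\ref{image}. Fix a base point in it. By Section \ref{cameral}, twisting
the base point identifies the points of $\T_y$ with the $\J$-torsors
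trivialized along $D'$.

Put $\mm=\pi^*D'$. Let $\Jac_\mm$ be the generalized Jacobian of $C$
with modulus $\mm$, see \cite{Ser}, and put
$$
B=\La^\vee\otimes\Jac_\mm .
$$
This connected algebraic group classifies $T$-bundles of degree zero on
$C$ trivialized along $\mm$. Its quotient by the image of $T(\OO_\mm)$
is an abelian variety. The group $W$ acts diagonally on $B$.

Taking the product of the $W$-translates of a map $C\to T$ defines a
homomorphism $\Nm:\pi_*T\to\J$. Pushing torsors forward along it, we
obtain a morphism
$$
\nu:B\longrightarrow\T_y .
$$
Since $\Nm\circ w=\Nm$, it is constant on the cosets of the closed
subgroup $B'=\sum_w(w-1)B$.

\begin{lem}\label{onto}
The morphism $\nu$ is surjective on points.
\end{lem}

\begin{proof}
A $\J$-torsor is trivial on every formal disc, because $\J$ is smooth.
It is trivial at the generic point, because there $\J$ is a torus over
the $C_1$-field $\C(X)$. So a torsor trivialized along $D'$ is
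represented by an idele of $\J$.

Every such idele is the norm of an idele of $T$ on $C$. This is clear
at the unramified points. At a branch point it says that the Tate
cohomology group
$\wh H^0(\mathbb Z/2,\La^\vee\otimes\C(\!(z)\!)^\times)$ is zero. Now
$\La^\vee$ is a sum of trivial, sign and regular modules. So the
vanishing follows from the surjectivity of the norm of
$\C(\!(z)\!)/\C(\!(z^2)\!)$ and from Hilbert's Theorem 90.

It remains to adjust the degree. For any root $\al$, take a fixed point
of $s_\al$ with coordinate $z=\al(\theta)$. It lies outside $\Sigma$.
The idele $\al^\vee(z)$ supported at this point has degree $\al^\vee$.
Its norm is $\al^\vee(z)\al^\vee(-z)^{-1}=\al^\vee(-1)$, which is a
section of $\J$ on the formal disc. So multiplication by this idele
does not change the torsor. Since the coroots span $\La^\vee$, the
degree can be made zero.
\end{proof}

\subsection{Characters}

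\begin{prop}\label{fiber}
For very general $a$, every regular function on $\T_y$ agrees at all
points with a polynomial in the $F_\xi$, $\xi\in\N_{D,D'}$.
\end{prop}

\begin{proof}
The pull-back of such a function under $\nu$ descends to the connected
commutative group $B/B'$. The functions on this group factor through
its largest affine quotient (see \cite{Bri}), which is the product of a
torus and a vector group. So the pull-back is a polynomial in
$W$-invariant characters $B\to\mathbb G_m$ and $B\to\mathbb G_a$. By
Lemma \ref{onto}, it suffices to show that the former are trivial and
that the latter are, up to constants, the functions $\nu^*F_\xi$.

We use two facts from \cite{Ser}, Ch. V. The image of the Abel map
$C\setminus\Sigma\to\Jac_\mm$ generates $\Jac_\mm$, and invariant
one-forms pull back under this map to forms with poles bounded by
$\mm$. Note also that the Abel map is $W$-equivariant up to
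translations.

A multiplicative character of $B$ gives an invertible function $u_\mu$
on $C\setminus\Sigma$ for each $\mu\in\La^\vee$. The divisor of $u_\mu$
has the form $\sum_p\langle\la_p,\mu\rangle p$, with $\la_p\in\La$. If
the character is invariant, then $\la_{wp}=w\la_p$. By Proposition
\ref{no relation} all $\la_p$ vanish. So the $u_\mu$ are constant and
the character is trivial.

In the same way, an additive character gives an $\h^*$-valued function
on $C\setminus\Sigma$ whose differential has poles bounded by $\mm$.
Identifying $\h^*$ with $\h$, we obtain an equivariant embedding
$$
\on{Hom}(B,\mathbb G_a)\hookrightarrow
\h\otimes\bigl(H^0(C,\OO(\mm-\Sigma))/\C\bigr).
$$
We have $\mm-\Sigma=\pi^*(D'-D_0)$ and $\h^W=0$. So \eqref{solomon}
gives
\begin{equation}\label{bound}
\dim\on{Hom}(B,\mathbb G_a)^W\leq\dim\N_{D,D'}.
\end{equation}

Now put $F=\nu^*F_\xi$. Translation by $\gamma\in T(\OO_\mm)$ changes
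the level structure by $\Nm\gamma$ and leaves the Higgs bundle fixed.
By \eqref{gauge}, it adds to $F$ the constant
\begin{equation}\label{shift}
\pm\sum_{p\in\Sigma}\Res_p(f_\xi(\theta),d\log\gamma),
\end{equation}
where the sign depends only on conventions. So for $\beta'\in B$ the
function $\beta\mapsto F(\beta+\beta')-F(\beta)$ descends to an abelian
variety, and is constant. Thus $F-F(0)$ is an additive character. It is
$W$-invariant, since $\nu$ is. If $\xi\neq0$, then $f_\xi(\theta)$ is
non-constant, so it has a pole and \eqref{shift} is non-zero for some
$\gamma$. We have therefore embedded $\N_{D,D'}$ in
$\on{Hom}(B,\mathbb G_a)^W$. By \eqref{bound}, this embedding is onto.
\end{proof}

\subsection{Proof of Theorem \ref{classical}}\label{end}

By Lemma \ref{base} and Proposition \ref{image}, the morphism $\Phi$ is
dominant. So $\Phi^*$ is injective.

Let $f\in\Fun\T_{D,D'}$. Choose an irreducible variety with a smooth
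morphism to $\T_{D,D'}$, and consider its image under $(\Phi,f)$ in
$Y\times\N_{D,D'}^*\times\mathbb A^1$. This irreducible constructible
set dominates $Y\times\N_{D,D'}^*$. By Proposition \ref{fiber}, it has
at most one point over a very general point. So its closure projects
birationally onto $Y\times\N_{D,D'}^*$. Since $\T_{D,D'}$ is reduced
and irreducible, $f=\Phi^*f'$ for a rational function $f'$.

Suppose that $f'$ is not regular. As $Y$ is normal, $f'$ has a pole
along a divisor. By Lemma \ref{base}, this divisor contains a point of
$Y^\flat\times\N_{D,D'}^*$ at which $1/f'$ is regular and vanishes. By
Proposition \ref{image} that point has a preimage, near which
$f\cdot\Phi^*(1/f')=1$. This is impossible. So $f'$ is regular.\qed

\section{Description of the algebras of differential operators}
\label{description}

We now compare the upper bound of Theorem \ref{classical} with the
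operators constructed in Section \ref{construction}. This proves the
results stated in the Introduction. We end with the case of $\pone$.

\subsection{Proof of Theorem \ref{full}}

Put $\Fun\wh Y_D=\varinjlim_{D'}\Fun Y_{D,D'}$. By \eqref{union} and
Theorem \ref{classical},
\begin{equation}\label{limit}
\Fun\wh\T_D=\Fun\wh Y_D\otimes\Sym\N .
\end{equation}
The algebra $\gr\UU_D$ consists of the functions of a formal Higgs
field $\phi$ with poles bounded by $D$. The scheme $\wh Y_D$ is defined
by the condition that each $P_j(\phi)$ extends to $X^\circ$. By Serre
duality, this linear condition on $P_j(\phi)$ is given by the equations
$\Res\xi P_j(\phi)=0$, $\xi\in\N_j$. Their left hand sides are the
symbols of the $z_\xi$.

Put $\overline\UU_D=\UU_D/\sum_\xi z_\xi\UU_D$. We obtain maps
$$
\Fun\wh Y_D\twoheadrightarrow\gr\overline\UU_D\longrightarrow
\gr\MM_D\subset\Fun\wh\T_D .
$$
The composition is injective by \eqref{limit}. Hence
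$\gr\overline\UU_D=\Fun\wh Y_D$, and $\overline\UU_D$ embeds in
$\MM_D$. By Theorem \ref{factor} this embedding factors through the
quotient $\UU_D\otimes_Z\Fun\Op_D$, which must therefore equal
$\overline\UU_D$.

Let $u$ run through lifts to $\overline\UU_D$ of a homogeneous basis of
$\Fun\wh Y_D$. By Proposition \ref{symbol R} and \eqref{limit}, the
symbols of the elements $R^Iu$ form a basis of $\Fun\wh\T_D$. By Lemma
\ref{gr} and induction on the order, these elements form a basis of
$\MM_D$. This is the first assertion.

All sufficiently large $D$ are admissible, so we may pass to the limit.
An element of $\wt U$ acts by zero if and only if its image in every
$\overline\UU_D$ is zero, which is (1). For a basis element $\xi$, the
section $R_\xi\cdot1_D$ is not in $\overline\UU_D$, which gives (2).
The subalgebra generated by $\ghat$ and the $R_\xi$ maps onto every
$\MM_D$, which is (3).\qed

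\subsection{Level structures of finite depth}

Now take $D'=D$. By Lemma \ref{positivity}(2), we may split $\Hit_D$,
compatibly with the grading, as the sum of the target of \eqref{jets}
and a space of dimension
$$
\sum_j(g-1+d_j\ell)=(g-1)\dim\g+\deg D\cdot\dim\n=b .
$$
Let $\overline H_1,\ldots,\overline H_b$ be homogeneous linear
coordinates on the second summand. By Section \ref{center}, they are
the symbols of elements $H_1,\ldots,H_b$ of $\Fun\Op_D$. The residue
pairing identifies $\g\otimes H^0(L|_D)$ with $\g_D^*$. Hence
$$
\Fun Y_{D,D}=\Sym\g_D\otimes\C[\overline H_1,\ldots,\overline H_b].
$$

\begin{thm}\label{finite1}
For every admissible $D$, the algebra
$U(\g_D)\otimes\C[H_1,\ldots,H_b]$ embeds in $\DD_D$, and $\DD_D$ is a
free right module over it. A basis is given by the ordered monomials in
the $R_\xi\cdot1_D$, where $\xi$ runs through a basis of $\N_{D,D}$
compatible with its direct sum decomposition.
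\end{thm}

\begin{proof}
The $H_i$ come from $Z$, so they commute with each other and with
$U(\g_D)$. The elements $R_\xi\cdot1_D$ lie in $\DD_D$ by Lemma
\ref{invariance}. By Theorem \ref{classical}, the symbols of these
elements, of a basis of $\g_D$, and of the $H_i$ freely generate
$\Fun\T_{D,D}$. By Lemma \ref{gr}, the ordered monomials in all of them
form a basis of $\DD_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We have
\begin{equation}\label{degree}
\deg L^{-d_j}(D-D_0)=-(2g-2+n)-(d_j-1)\ell .
\end{equation}
This is negative when $2g-2+n>0$. So $\N_{D,D}=0$, and
$\DD_D=U(\g_D)\otimes\C[H_1,\ldots,H_b]$. The center of this algebra is
$Z(\g_D)\otimes\C[H_1,\ldots,H_b]$, which is also the centralizer of
$\g_D$. It therefore contains the image of $\Fun\Op_D$.

The symbol of a central element is a $G(\OO_D)$-invariant function on
$Y_{D,D}$. Such a function comes from $\Hit_D$, because
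$Y^{\on{reg}}\to\Hit_D$ is a smooth surjection whose fibers are orbits.
On the other hand, $\Fun\Op_D$ has free generators whose symbols freely
generate $\Fun\Hit_D$. Hence it maps isomorphically onto the center.
Thus $\Fun\Op_D=Z(\g_D)\otimes\C[H_1,\ldots,H_b]$, and the remaining
isomorphism follows.
\end{proof}

\subsection{Example: the projective line}

Let $X=\pone$ and $n\leq2$. By \eqref{degree}, the space $\N_{D,D}$
contains the $(3-n)$-dimensional space of vector fields vanishing on
$D_0$. These give first order operators. There is one further
generator, of order two, when $D=3x_1$ and $G=SL_{r+1}$ with $r\geq2$.
There are no others.

\begin{remark}
For $X=\pone$, the algebra $\Fun\Op_D$ is the Gaudin algebra with
irregular singularities of \cite{FFT}. A remark in Sect. 3.3 of that
paper identifies it with the algebra of all global operators on
$\Bun_D$. Theorem \ref{finite} shows that, for $n\geq3$ and admissible
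$D$, this is correct if one takes only the operators that commute with
$\g_D$.
\end{remark}

Finally, let $n=1$, and let $t$ be a global coordinate on $\pone$
vanishing at $x_1$. Then $\hBun=G(\!(t)\!)/G[t^{-1}]$ is the thick
affine Grassmannian. The space $\N_j$ has the basis $t^q(dt)^{-d_j}$,
$q\leq2d_j$, and all $c(\xi)$ vanish. By Theorem \ref{full}, the
elements of $\wt U$ that act by zero form the closed ideal generated by
the $S_{j,[q]}$ with $q\leq2d_j$. The algebra of all critically twisted
differential operators is topologically generated by $\ghat$ and the
operators
$$
\left.\frac{S_{j,[q]}}{k+h^\vee}\right|_{k=-h^\vee},\qquad
j=1,\ldots,r,\quad q\leq2d_j .
$$

\end{document}
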